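\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Consistency of overlapping substitutions is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

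\begin{abstract}
An overlapping substitution replaces each tile by a patch that may protrude from the inflated tile. It is consistent if no iteration produces two different tiles with a common interior point. Akiyama, Nagai and Zhang asked how consistency can be verified, and gave a sufficient condition in the plane. We answer their question for all irreducible substitutions whose images cover the inflated tiles. Such a substitution is consistent if and only if finitely many of its iterations are free of illegal overlaps, and the number of iterations needed is computable from a few numerical parameters. This holds in every dimension, for tiles of any shape, for translations or for all rigid motions, and without finite local complexity. In particular, consistency is decidable for polyhedral tiles with algebraic data. When rotations are allowed, dropping either of the two hypotheses makes the problem undecidable in $\R^8$.
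\end{abstract}

\maketitle

\section{Introduction}

Many mathematical models of quasicrystals are generated by inflation: every tile is enlarged by a linear map and replaced by tiles of the original size, see \cite{BG}. If the new tiles fill the enlarged tile exactly, the rule can be repeated for ever. Several well-known rules are not of this kind. In the substitution of the Penrose rhombs, and in the bronze-mean substitution \cite{DBZ}, the new tiles protrude from the enlarged tile. Such a rule works only if the protruding tiles coincide with tiles produced by the neighbors.

Akiyama, Nagai and Zhang \cite{ANZ} developed a general theory of these \emph{overlapping substitutions}. They singled out \emph{consistency} as a fundamental question on which little is known: how can one tell that no iteration will create a partial overlap? They showed that a rule can work twice and fail the third time, and that distant parts of the boundary of an iterate can run into each other. They proved consistency for several planar rules from an open set condition on the boundary, and they exhibited a consistent rule that violates this condition.

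The other available method is to list all pairs of neighboring tiles and to check that the list is closed under the rule. Neighbor graphs \cite{BaGr} and collared tiles \cite{AP} are versions of this idea. The list is finite only under finite local complexity (FLC), which is also assumed in Solomyak's reduction to exact subdivisions \cite{So}. However, FLC often fails \cite{Ke,FR}, even for very simple rules.

\begin{ex}[Sliding rows]\label{ex_rows}
The following is an overlapping version of an example of Kenyon \cite{Ke}. Let $T=[0,1]^2$, let the expansion be $x\mapsto 3x$, and fix an irrational $\alpha\in(0,1)$. Put
\[
\rho(T)=\{T+(i,0),\ T+(i,2)\mid i=0,1,2\}\cup\{T+(i-\alpha,1)\mid i=0,1,2,3\}.
\]
The middle row protrudes on both sides. The iterates consist of rows of squares, and adjacent rows are shifted by $\pm3^j\alpha$ modulo $1$, for $j=0,1,\dots$. So the rule is consistent, but it has infinitely many pairs of neighbors.
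\end{ex}

Without FLC, the relative positions of neighbors follow infinite orbits of expanding maps, and it is not clear that any finite computation can control them. Related problems are in fact undecidable. Jolivet and Kari \cite{JK1} proved this for a single application of a combinatorial substitution on $\Z^2$, and see \cite{Du,JK2} for self-affine sets.

In this paper we prove that consistency is nevertheless a finite question. We assume that the image of each tile covers the inflated tile (the rule is \emph{expanding}, in the terminology of \cite{ANZ}), and that every prototile eventually produces every other one (the rule is \emph{irreducible}). We show that \emph{if an illegal overlap ever occurs, then one occurs within a computable number of iterations} (Theorem \ref{thm_main}). This number depends only on the dimension, the combinatorial size of the rule, a lower bound for the expansion, and one ratio of lengths. It does not depend on the arithmetic of the data, and the tiles are arbitrary compact sets that are the closures of their interiors. It follows that \emph{consistency is decidable} for semialgebraic tiles (Theorem \ref{thm_decide}). To our knowledge, no such result was known beyond FLC.

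The second question is whether the two hypotheses are needed. We show that, if rotations are allowed, consistency is undecidable as soon as either of them is dropped (Theorem \ref{thm_undecide}).

The idea of the main proof is to ask which neighbors must be present, instead of asking which neighbors do occur. A protruding tile has to be produced a second time, by a tile whose inflation covers the protruding part. There are only finitely many exact positions for this second parent. In this way consistency becomes a sequence of conditions of the form ``one of these finitely many tiles is present''. Since a tile has a bounded number of neighbors, such a sequence stabilizes. In Example \ref{ex_rows}, all the conditions reduce to the presence of the left and right neighbors, and the sliding rows never enter the argument. This use of a chain condition is in the spirit of the proof of Ehrenfeucht's conjecture \cite{AL}, and bounding the length of a chain with controlled growth is a standard technique \cite{Mc}.

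Here is the plan. Section \ref{Sec2} introduces the conditions and proves that they stabilize. Section \ref{Sec3} contains the main theorem, and Section \ref{Sec4} gives the algorithm and two applications. In Section \ref{Sec5} we construct the substitutions needed for undecidability, leaving one computation to Section \ref{appendix}. Section \ref{OpenProblem} lists what remains open.

\section{The theory of guarded tiles}\label{Sec2}

\subsection{Definitions of tiles, patches and substitutions}
Fix a Euclidean norm on $\R^d$, a group $G$ of isometries, a linear map $\phi$ and a number $\lambda>1$ such that
\[
\|\phi x\|\geqq\lambda\|x\|\quad(x\in\R^d),\qquad g^\phi:=\phi g\phi^{-1}\in G\quad(g\in G).
\]
We write $B(x,R)$ for the closed ball. There are two main cases.
\begin{itemize}
\item $G$ consists of the translations, and all eigenvalues of $\phi$ have modulus greater than $1$. This is the setting of \cite{ANZ}. A suitable norm is $\|x\|^2=\sum_{k=0}^{p-1}|\phi^{-k}x|^2$, where $\phi^{-p}$ is a strict contraction for the standard norm $|\cdot|$.
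\item $G$ consists of all isometries, and $\phi$ is a similarity. Here the tiles may appear in infinitely many orientations.
\end{itemize}

We are given \emph{prototiles} $T_1,\dots,T_\kappa$. Each has a support $\supp T_i$, a non-empty compact set equal to the closure of its interior. Each also has a finite group $H_i\subset G$ preserving the support, which we think of as the symmetries of its marking. (For translations, $H_i$ is trivial.) A \emph{tile} of type $i$ is a pair $gT_i:=(i,gH_i)$ with $g\in G$. Its support is $g(\supp T_i)$, and $\Int$ denotes the interior of the support.

A \emph{pattern} is a set of tiles, and its support is the union of their supports. Two tiles \emph{overlap} if their interiors meet. A \emph{patch} is a pattern in which overlapping tiles are equal. A \emph{tiling} is a patch with support $\R^d$.

\begin{defin}
A \emph{pre-overlapping substitution} $\rho$ assigns to each $T_i$ a finite patch $\rho(T_i)$ invariant under $H_i^\phi$. We extend it by $\rho(gT_i)=g^\phi\rho(T_i)$ and $\rho(\cP)=\bigcup_{T\in\cP}\rho(T)$. We say that $\rho$ is
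\begin{itemize}
\item \emph{consistent} if $\rho^n(T_i)$ is a patch for all $n$ and $i$,
\item \emph{expanding} if $\supp\rho(T_i)\supset\phi(\supp T_i)$ for all $i$,
\item \emph{irreducible} if for all $i,j$, some $\rho^n(T_j)$ contains a tile of type $i$.
\end{itemize}
\end{defin}

In the last condition one can take $n\leqq\kappa$. The condition holds whenever the substitution matrix of \cite{ANZ} is primitive, or just irreducible. We do not require the tiles of $\rho(T)$ to meet $\phi(\supp T)$.

\subsection{Parents and relatives}
We call $T$ a \emph{parent} of $S$ if $S\in\rho(T)$. Here $T$ ranges over all tiles, not only those of a given pattern. For a pattern $\cC$, put
\[
\rho^{-n}(\cC)=\{T\mid \rho^n(T)\cap\cC\neq\emptyset\}.
\]
Thus $\cP$ meets $\rho^{-n}(\cC)$ if and only if $\rho^n(\cP)$ meets $\cC$. Two tiles $T,T'$ are \emph{relatives} if $\rho^n(T)\cap\rho^n(T')\neq\emptyset$ for some $n\geqq0$.

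Choose $r,\delta>0$ and an integer $s\geqq1$ such that every prototile contains a ball of radius $r$, and
\[
\diam\bigl(\supp T_i\cup\phi^{-1}\supp\rho(T_i)\bigr)\leqq\delta\ \text{ for all }i,\qquad
\max_i\card H_i\cdot\sum_{i}\card\rho(T_i)\leqq s.
\]
We set
\[
\Delta=\frac{\lambda\delta}{\lambda-1},\qquad K=\left\lfloor(2\Delta/r)^d\right\rfloor .
\]

\begin{lem}\label{lem_basic}
\begin{enumerate}
\item Every tile has at most $s$ parents.
\item If $x\in\supp T$, $S\in\rho^n(T)$ and $y\in\supp S$, then $\|\phi^{-n}y-x\|\leqq\Delta$.
\item If $x\in\supp T$, then all relatives of $T$ lie in $B(x,2\Delta)$. A patch consisting of relatives of $T$ has at most $K$ tiles.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $gT_i$ is a parent of $S$, then $g^\phi S'=S$ for some $S'\in\rho(T_i)$. Given $i$ and $S'$, at most $\max_j\card H_j$ elements of $G$ carry $S'$ to $S$, and $g^\phi$ determines $g$.

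(2) For $n=0$ this follows from $\delta\leqq\Delta$. Otherwise take tiles $T=S_0,\dots,S_n=S$ with $S_{j+1}\in\rho(S_j)$, and points $x_j\in\phi^{-j}\supp S_j$ with $x_0=x$ and $x_n=\phi^{-n}y$. Then $\|x_{j+1}-x_j\|\leqq\lambda^{-j}\delta$, and we sum over $j$.

(3) Apply (2) to both relatives and a common descendant. The bound $K$ follows by comparing volumes.
\end{proof}

\subsection{Tests}
For a tile $S$ and a point $y\in\supp S$, let
\[
\cC(S,y)=\{T\mid S\in\rho(T),\ y\in\phi(\supp T)\}.
\]
This set may be empty.

\begin{defin}
Let $j\geqq1$. A \emph{test of depth $j$} for a tile $T$ is a set
\[
\rho^{-(j-1)}\bigl(\cC(S,y)\bigr),\qquad\text{where } S\in\rho^j(T),\ y\in\supp S .
\]
A tile $T\in\cP$ is \emph{$n$-guarded in $\cP$} if $\cP$ meets every test for $T$ of depth at most $n$.
\end{defin}

A test of depth $j$ consists of at most $s^j$ tiles, all of them relatives of $T$. The tests for $gT$ are the images under $g$ of the tests for $T$. A tile $T$ is $1$-guarded in $\cP$ exactly when each $S\in\rho(T)$ is covered by the inflations of its parents in $\cP$.

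For $j\geqq1$, the tests of depth $j+1$ for $T$ are the sets $\rho^{-1}(\cC)$, where $\cC$ is a test of depth $j$ for some $S\in\rho(T)$. Hence
\begin{equation}\label{eq_rec}
T\text{ is $(n+1)$-guarded in }\cP\ \Longrightarrow\ \text{every }S\in\rho(T)\text{ is $n$-guarded in }\rho(\cP).
\end{equation}

We first show that the tests are necessary conditions.

\begin{lem}\label{lem_nec}
Let $\rho$ be expanding, and suppose that $\cP,\rho(\cP),\dots,\rho^n(\cP)$ are patches. If $T\in\cP$, $x\in\supp T$ and $B(x,\Delta)\subset\supp\cP$, then $T$ is $n$-guarded in $\cP$.
\end{lem}

\begin{proof}
Let $1\leqq j\leqq n$, $S\in\rho^j(T)$ and $y\in\Int S$. By Lemma \ref{lem_basic}(2), we have $\phi^{-j}y\in\supp\cP$. Since $\rho$ is expanding, some $U\in\rho^{j-1}(\cP)$ contains $\phi^{-1}y$, and some $S'\in\rho(U)$ contains $y$. The support of $S'$ is the closure of its interior, so $S'$ overlaps $S$. Both tiles belong to the patch $\rho^j(\cP)$. Thus $S'=S$, and $U\in\cC(S,y)$.

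We have shown that the inflations of the parents of $S$ in $\rho^{j-1}(\cP)$ cover $\Int S$. They are finitely many closed sets, so they cover $\supp S$. Therefore $\rho^{j-1}(\cP)$ meets $\cC(S,y)$ for every $y\in\supp S$.
\end{proof}

\subsection{Stabilization}

\begin{defin}
An integer $n\geqq0$ is \emph{stable} if, for every patch $\cP$, every tile that is $n$-guarded in $\cP$ is also $(n+1)$-guarded in $\cP$.
\end{defin}

Consider finite sequences $w_0>w_1>\cdots$ in $\Z_{\geqq0}^K$, strictly decreasing in the lexicographic order, such that the entries of $w_n$ are at most $\kappa s^{Kn^2}$. They form a finitely branching tree. It has no infinite branch, because the lexicographic order is a well-order. By K\"onig's lemma the tree is finite, and so it can be found by exhaustive search. Let $N(\kappa,s,K)$ be the largest number of terms in such a sequence. This is a computable function.

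\begin{prop}\label{prop_stable}
For every pre-overlapping substitution, some $n<N(\kappa,s,K)$ is stable.
\end{prop}

\begin{proof}
We construct finite families $\cF_n(i)$ of patches. Each member contains $T_i$ and consists of relatives of $T_i$, and so has at most $K$ tiles. The families will have the following property, for every patch $\cP\ni T_i$:
\begin{equation}\label{eq_family}
T_i\text{ is $n$-guarded in }\cP\iff\cP\supset\cH\text{ for some }\cH\in\cF_n(i).
\end{equation}

We start with $\cF_0(i)=\{\{T_i\}\}$. To pass from $\cF_n(i)$ to $\cF_{n+1}(i)$, we keep each member that meets all tests for $T_i$ of depth $n+1$. If a member $\cH$ misses such a test $\cC$, we replace it by those sets $\cH\cup\{U\}$, $U\in\cC$, which are patches (possibly none). We then treat the new members in the same way. Each replacement adds a tile, so the process ends. One member of $\cF_n(i)$ gives rise to at most $s^{(n+1)K}$ members of $\cF_{n+1}(i)$.

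A patch that contains $\cH$ and meets $\cC$ contains one of the replacements of $\cH$. Conversely, every member of $\cF_{n+1}(i)$ contains a member of $\cF_n(i)$ and meets all tests of depth $n+1$. This proves \eqref{eq_family} by induction.

If nothing is replaced in passing from $n$ to $n+1$, then $n$ is stable, by \eqref{eq_family} and the $G$-equivariance of the tests. Let $w_n\in\Z_{\geqq0}^K$ be the vector whose $k$-th entry is the number of pairs $(i,\cH)$ with $\cH\in\cF_n(i)$ and $\card\cH=k$. Its entries are at most $\kappa s^{Kn(n+1)/2}\leqq\kappa s^{Kn^2}$.

Suppose that something is replaced, and let $k$ be the least size of a replaced member of $\cF_n(1),\dots,\cF_n(\kappa)$. All new members have more than $k$ tiles. So the first $k-1$ entries of $w_n$ are unchanged and the $k$-th decreases, that is, $w_{n+1}<w_n$. By the definition of $N(\kappa,s,K)$, this cannot happen for all $n<N(\kappa,s,K)$.
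\end{proof}

\section{Finitely many iterations decide consistency}\label{Sec3}

Stability is a statement about patches only. To use it repeatedly, we must show at the same time that the image of a guarded patch is again a patch. Write $\cP[x,R]$ for the set of tiles of $\cP$ that meet $B(x,R)$, and put
\[
R_0=\frac{\lambda+2}{\lambda-1}\,\Delta>\Delta .
\]
Fix a stable $n$. We say that a pattern $\cP$ is \emph{good on $B(x,R)$} if $\cP[x,R+2\Delta]$ is a patch and every tile of $\cP[x,R]$ is $n$-guarded in $\cP$.

\begin{lem}\label{lem_prop}
If $R\geqq R_0$ and $\cP$ is good on $B(x,R)$, then $\rho(\cP)$ is good on $B(\phi x,R')$, where $R'=R_0+\lambda(R-R_0)$.
\end{lem}

\begin{proof}
Let $T\in\cP[x,R]$. By Lemma \ref{lem_basic}(3), the relatives of $T$ in $\cP$ belong to the patch $\cP[x,R+2\Delta]$. Since tests consist of relatives, $T$ is $n$-guarded in this patch. By stability, $T$ is $(n+1)$-guarded in this patch, and hence in $\cP$.

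Note that $R'+2\Delta=\lambda(R-\Delta)$. Let $S\in\rho(\cP)[\phi x,R'+2\Delta]$. Then $S$ contains a point $y$ with $\|\phi^{-1}y-x\|\leqq R-\Delta$. By Lemma \ref{lem_basic}(2), every parent of $S$ in $\cP$ belongs to $\cP[x,R]$, and so is $(n+1)$-guarded in $\cP$. There is at least one such parent. By \eqref{eq_rec}, the tile $S$ is $n$-guarded in $\rho(\cP)$. Moreover, as the parent is $1$-guarded, $S$ is covered by the inflations of its parents in $\cP$.

Now suppose that $S,S'\in\rho(\cP)[\phi x,R'+2\Delta]$ overlap. The non-empty open set $\Int S\cap\Int S'$ is covered by the finitely many closed sets
\[
\phi(\supp U\cap\supp U'),
\]
where $U$ and $U'$ run over the parents in $\cP$ of $S$ and $S'$ respectively. One of these sets has an interior point, so the corresponding $U$ and $U'$ overlap. Both belong to the patch $\cP[x,R]$, and therefore $U=U'$. Then $S$ and $S'$ lie in the patch $\rho(U)$, and $S=S'$.
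\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm_main}
Let $\rho$ be an expanding pre-overlapping substitution. Put $N=N(\kappa,s,K)$, and let $m$ be the least non-negative integer with $\lambda^mr\geqq3R_0$.
\begin{enumerate}
\item If $\cT,\rho(\cT),\dots,\rho^N(\cT)$ are tilings, then $\rho^k(\cT)$ is a tiling for every $k$.
\item If $\rho$ is irreducible, then $\rho$ is consistent if and only if $\rho^j(T_1)$ is a patch for all $j\leqq m+N$.
\end{enumerate}
The numbers $m$ and $N$ depend only on $d$, $\kappa$, $s$, $\lambda$ and $\delta/r$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop_stable}, there is a stable $n<N$.

(1) By Lemma \ref{lem_nec}, every tile of $\cT$ is $n$-guarded, so $\cT$ is good on every ball. By Lemma \ref{lem_prop}, each $\rho^k(\cT)$ is good on arbitrarily large balls around the origin, and hence is a patch. It covers $\R^d$ because $\rho$ is expanding.

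(2) Only the ``if'' part needs a proof. Take a ball $B(c,r)\subset\supp T_1$, and put $x=\phi^mc$ and $\cP=\rho^m(T_1)$. Then
\[
\supp\cP\supset B(x,\lambda^mr)\supset B(x,2R_0+\Delta).
\]
By Lemma \ref{lem_nec}, the patch $\cP$ is good on $B(x,2R_0)$. By Lemma \ref{lem_prop}, it follows that
\begin{equation}\label{eq_ball}
\rho^l(\cP)[\phi^lx,\lambda^lR_0]\text{ is a patch for every }l\geqq0 .
\end{equation}

Fix $k$ and $i$. Choose $l$ with $\lambda^lR_0\geqq\|\phi\|^{k+\kappa}\Delta$, and a tile $U\in\rho^l(\cP)$ containing $\phi^lx$. For $j\leqq k+\kappa$, Lemma \ref{lem_basic}(2) shows that the tiles of $\rho^j(U)$ lie in $B(\phi^{l+j}x,\|\phi\|^j\Delta)$. By \eqref{eq_ball} with $l+j$ in place of $l$, the pattern $\rho^j(U)$ is a patch.

By irreducibility, $\rho^p(U)$ contains a tile of type $i$ for some $p\leqq\kappa$. So the patch $\rho^{p+k}(U)$ contains a copy of $\rho^k(T_i)$. Hence $\rho^k(T_i)$ is a patch.
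\end{proof}

\section{Consistency of pre-overlapping substitutions: an algorithm}\label{Sec4}

In this section $G$ is one of the two main groups of Section \ref{Sec2}. We say that $\rho$ has \emph{algebraic data} if the supports are semialgebraic sets defined over the real algebraic numbers, and $\phi$, the groups $H_i$ and the motions defining $\rho(T_i)$ have real algebraic entries. Polyhedral tiles with algebraic vertices are the basic case. We use the Tarski--Seidenberg theorem \cite{Ta,BCR}: first-order sentences about the ordered field $\R$ with real algebraic constants are decidable, and the sets defined by first-order formulas are semialgebraic.

\begin{theorem}\label{thm_decide}
There is an algorithm that decides whether an irreducible expanding pre-overlapping substitution with algebraic data is consistent.
\end{theorem}

\begin{proof}
The norm of Section \ref{Sec2} can be computed from $\phi$. The conditions on $\lambda$, $r$ and $\delta$ are first-order, so we can find rational values for them by search. We then compute $m$ and $N$. Equality and overlapping of two tiles are decidable, so we can check the finitely many patterns in Theorem \ref{thm_main}(2).
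\end{proof}

\begin{rem}
The bound $N$ is enormous, but one does not have to use it. There are finitely many tests of each depth, so the families $\cF_n(i)$ can be computed. One stops at the first $n$ for which nothing is replaced. The proof of Theorem \ref{thm_main} works with this $n$ in place of $N$. If $\supp\rho(T_i)=\phi(\supp T_i)$ for all $i$, then $n=0$.
\end{rem}

\begin{ex}[Sliding rows, continued]
In Example \ref{ex_rows}, the protruding tiles of $\rho(T)$ are $S_-=T+(-\alpha,1)$ and $S_+=T+(3-\alpha,1)$. Each has ten parents. Apart from $T$ itself, the only parent of $S_\pm$ that does not overlap $T$ is $T\pm(1,0)$. So $\cF_1$ consists of the single patch
\[
\cH=\{T-(1,0),\ T,\ T+(1,0)\}.
\]
Every tile of $\rho(T)$ has both of its horizontal neighbors in $\rho(\cH)$. Hence $T$ is $2$-guarded in $\cH$, and the procedure stops at $n=1$, although FLC fails.
\end{ex}

The families with parameters in \cite{ANZ} raise the question of which deformations of a substitution are again consistent. The uniformity in Theorem \ref{thm_main} describes the set of such deformations.

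\begin{cor}
Let $(\rho_t)_{t\in\Theta}$ be a family of irreducible expanding pre-overlapping substitutions on a semialgebraic set $\Theta$. Suppose that $\kappa$, $\card H_i$ and $\card\rho_t(T_i)$ are constant, and that the supports, the map $\phi$ and all the motions depend semialgebraically on $t$. Suppose also that the norm and $\lambda,r,\delta$ can be chosen independently of $t$. Then $\{t\in\Theta\mid\rho_t\text{ is consistent}\}$ is semialgebraic. In particular, it has finitely many connected components.
\end{cor}

\begin{proof}
The same $m$ and $N$ serve for all $t$, so the criterion of Theorem \ref{thm_main}(2) is a first-order condition on $t$. A semialgebraic set has finitely many connected components \cite{BCR}.
\end{proof}

Other properties can be reduced to consistency. We say that $T_i$ \emph{forces} a tile $S$ if $gS\in\rho^n(T_j)$ whenever $n\geqq1$, $gT_i\in\rho^n(T_j)$ and $\supp gS\subset\phi^n(\supp T_j)$. For example, in the case of translations, a vector $v$ is a period inside the supertiles when each $T_i$ forces $T_i\pm v$.

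\begin{cor}
For a consistent irreducible expanding $\rho$ with algebraic data and a tile $S$ in an algebraic position, it is decidable whether $T_i$ forces $S$.
\end{cor}

\begin{proof}
Put $\rho'(T)=\rho(T)\cup\{gS\mid g\in G,\ gT_i\in\rho(T)\}$. We claim that $T_i$ forces $S$ if and only if all $(\rho')^k(T_j)$ are patches. The latter is decidable: we check $k=1$ directly and then apply Theorem \ref{thm_decide} to $\rho'$.

Suppose that these patterns are patches. A tile $gS$ as in the definition of forcing belongs to $(\rho')^n(T_j)$ and overlaps a tile of its subset $\rho^n(T_j)$. So it equals that tile.

Conversely, suppose that $T_i$ forces $S$, and let $\Delta'$ be the constant of Lemma \ref{lem_basic}(2) for $\rho'$. As in the proof of Theorem \ref{thm_main}(2), some $\rho^l(T_1)$ contains a tile $T$ of type $j$ with $B(x,\Delta')\subset\phi^l(\supp T_1)$ for a point $x\in\supp T$. All tiles of $(\rho')^k(T)$ then lie in $\phi^{l+k}(\supp T_1)$. By induction on $k$, forcing gives $(\rho')^k(T)\subset\rho^{l+k}(T_1)$, which is a patch.
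\end{proof}

\section{Construction of substitutions with undecidable consistency}\label{Sec5}

\begin{theorem}\label{thm_undecide}
Let $G$ be the group of all isometries of $\R^8$. Consider pre-overlapping substitutions with rational data, whose tiles are boxes and whose expansion is multiplication by an integer. Consistency is undecidable among the irreducible ones, and it is undecidable among the expanding ones.
\end{theorem}

We use Post's theorem \cite{Po}: given pairs of words $(u_1,v_1),\dots,(u_p,v_p)$ over $\{a,b\}$, it is undecidable whether they have a \emph{solution}, that is, indices $l_1,\dots,l_n$ with $n\geqq1$ and $u_{l_1}\cdots u_{l_n}=v_{l_1}\cdots v_{l_n}$. The encoding of this problem by rational rotations is known \cite{BJKP,BP}. The difficulty here is that overlapping is an open condition, so it detects equality of rotations only approximately. We deal with this by adding a clock.

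Let $L\geqq1$ bound the lengths of the words. Choose an even integer $\lambda\geqq\max(5^{L+1},p+14)$, and let $\phi(x)=\lambda x$. We write $\R^8=\HH\times\C\times\R^2$, where $\HH$ denotes the quaternions. Put
\[
q(a)=\frac{3+4\mathbf i}5,\qquad q(b)=\frac{3+4\mathbf j}5,\qquad \omega=\frac{3+4\mathrm i}5\in\C,
\]
and extend $q$ multiplicatively to words.

\emph{\underline{Step 1}: a graph.}
Write $[\xi,\zeta;\beta,\gamma]$ for the isometry $(h,z)\mapsto(\xi h+\beta,\zeta z+\gamma)$ of $\HH\times\C$. We take a directed graph with vertices $0,1,2,3$. Each edge $e$ carries two isometries $g_{e,0}$ and $g_{e,1}$, as in the following table, where $1\leqq l\leqq p$ and $c$ is an integer with $|c|<\lambda$.
\[
\begin{array}{l|l|l}
\text{edge }e & g_{e,0} & g_{e,1}\\ \hline
0\to0 & [1,1;0,0] & [1,\omega;0,0]\\
0\to1,\text{ one for each }l & [q(u_l),1;0,1] & [q(v_l),1;0,1]\\
1\to1,\text{ one for each }l & [q(u_l),1;0,0] & [q(v_l),1;0,0]\\
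1\to2 & [1,1;1,0] & [1,1;1,0]\\
2\to2,\text{ one for each }c & [1,1;0,c\mathrm i] & [1,1;0,0]\\
2\to3,\text{ one for each }c & [1,1;0,c\mathrm i-6] & [1,1;0,0]
\end{array}
\]
There are $2p+4\lambda\leqq\lambda^2/2-2$ edges. So we can choose distinct \emph{addresses} $a_e$, one for each edge, and two further addresses $a'_0,a'_1$, all in
\[
\{0,\dots,\lambda/2-1\}\times\{0,\dots,\lambda-1\}.
\]

\emph{\underline{Step 2}: the tiles.}
We take a prototile $T_*$, and a prototile $T_{v,\sigma}$ for each vertex $v$ and each \emph{side} $\sigma\in\{0,1\}$. All groups $H_i$ are trivial. The supports are $[-1,1]^6\times J\times[0,1]$. For $T_{v,\sigma}$ with $v\neq3$, we take $J=[\frac12,\frac34]$ if $\sigma=0$ and $J=[\frac34,1]$ if $\sigma=1$. For $T_*$ and $T_{3,\sigma}$, we take $J=[\frac12,1]$. Put
\[
\rho_0(T_*)=\{T_{0,0},T_{0,1}\},\qquad
\rho_0(T_{v,\sigma})=\{g_{e,\sigma}T_{v',\sigma}+a_e\mid e\colon v\to v'\}.
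\]
Here $g_{e,\sigma}$ acts on $\HH\times\C$ and $a_e$ is added in $\R^2$. The two tiles of $\rho_0(T_*)$ have address $0$.

A path in the graph that starts at $0$ determines two descendants of $T_*$, one on each side. We call them \emph{twins}. They can overlap only if the path ends at $3$, by the choice of $J$.

\begin{prop}\label{prop_twins}
Some pair of twins overlaps if and only if the given pairs of words have a solution.
\end{prop}

We prove this in the appendix.

\emph{\underline{Step 3}: an irreducible substitution.}
Define $\rho_1$ by adding the tile $T_*+a'_\sigma$ to each $\rho_0(T_{v,\sigma})$. Then $\rho_1$ is irreducible.

A line of descent from a prototile has a sequence of addresses. Read in base $\lambda$, this sequence gives a vector $t\in\Z^2$, and the last tile of the line projects into the right half of the square $t+[0,1]^2$. So two tiles of the same generation can overlap only if their lines have the same addresses. Two such lines can separate only at a copy of $T_*$. After that they stay on opposite sides and follow the same edges, since $a'_0\neq a'_1$. Hence the two tiles form a copy of a pair of twins. Twins have different types, so $\rho_1$ is inconsistent if and only if some twins overlap.

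\emph{\underline{Step 4}: an expanding substitution.}
For each prototile $T$ of Step 2, take a new \emph{inert} prototile with the same support. Define $\rho_2(T)$ by adding to $\rho_0(T)$ the $\lambda^8$ translates of this inert tile that fill $\phi(\supp T)$. An inert tile is just subdivided into $\lambda^8$ translates of itself. Then $\rho_2$ is expanding.

Consider the non-inert descendants of a non-inert prototile, and rescale those of generation $j$ by $\phi^{-j}$. Each projects into the right half of a square of side $\lambda^{-j}$, while the squares of its non-inert children lie in the left half. So rescaled tiles with different sequences of addresses have disjoint interiors, even if they belong to different generations. After rescaling, the inert tiles of a given generation that have the same last non-inert ancestor subdivide that ancestor. It follows that $\rho_2$, too, is inconsistent if and only if some twins overlap.

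The same arguments show that the image of each prototile under $\rho_1$ or $\rho_2$ is a patch. Thus Theorem \ref{thm_undecide} follows from Proposition \ref{prop_twins} and Post's theorem. \qed

\section{Further problems}\label{OpenProblem}

Our bound $N(\kappa,s,K)$ comes from a lexicographic descent and grows extremely fast with $K$. We have no example with a large least stable $n$. It would be interesting to know whether an elementary bound holds.

The proof of Theorem \ref{thm_undecide} stores information in rotations. For translations alone, we do not know whether consistency is decidable for substitutions that are reducible or not expanding, even on the line.

Theorem \ref{thm_main} allows fractal tiles, but to apply it one must be able to decide whether two given tiles overlap. When the tiles are given only by a set equation and FLC fails, this is a separate problem.

Finally, our tests only demand the presence of tiles. For coverings with prescribed legal overlaps, such as Gummelt's \cite{Gu}, one seems to need conditions that demand the absence of tiles as well. Proposition \ref{prop_stable} does not apply to such conditions.

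\section{Appendix}\label{appendix}

This section contains the proof of Proposition \ref{prop_twins}. We first recall a standard fact, with its short proof.

\begin{lem}\label{lem_free}
The map $q$ is injective on words. In particular, $\omega$ is not a root of unity.
\end{lem}

\begin{proof}
Modulo $5$, the quaternions with integer coordinates form the ring of $2\times2$ matrices over $\mathbb F_5$, and the norm is the determinant. So $A=3+4\mathbf i$ and $B=3+4\mathbf j$ become matrices of rank one. The products $A^2,AB,BA,B^2$ are non-zero modulo $5$. Hence every product of $A$'s and $B$'s is non-zero modulo $5$, and has the same image as its first factor. The images of $A$ and $B$ differ, because $\bar AA\equiv0$ and $\bar AB\not\equiv0$.

Thus $q(w)$ determines the length of $w$, by its denominator, and also the first letter of $w$. We cancel this letter and use induction.
\end{proof}

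\begin{proof}[Proof of Proposition \ref{prop_twins}]
A path from $0$ to $3$ consists of $k\geqq0$ loops at $0$, then $n\geqq1$ edges with indices $l_1,\dots,l_n$, then the edge $1\to2$, and finally $m\geqq1$ edges with digits $c_1,\dots,c_m$. Put
\[
u=u_{l_1}\cdots u_{l_n},\qquad v=v_{l_1}\cdots v_{l_n},\qquad\eta=\omega^k-1,\qquad \ell=\sum_{j=1}^mc_j\lambda^{m-j}.
\]
As the digits vary, $\ell$ runs over all integers with $|\ell|<\lambda^m$. Note that $\operatorname{Re}\eta=-|\eta|^2/2$.

If a tile is placed in $\HH\times\C$ by $y\mapsto Qy+x$, and an edge carries $y\mapsto Q'y+x'$, then the child is placed by $y\mapsto QQ'y+\lambda x+Qx'$. Therefore the centers of the twins in $\HH\times\C$ differ by
\[
D=\bigl(\lambda^m(q(v)-q(u)),\ \lambda^{n+m}\eta+6-\ell\mathrm i\bigr).
\]
The twins have the same projection to $\R^2$. Their projections to $\HH\times\C$ are cubes with inradius $1$ and circumradius $\sqrt6$. So they overlap if $|D|<2$, and only if $|D|<5$.

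Suppose that $|D|<5$. The real and imaginary parts of the second coordinate give
\[
1<\lambda^{n+m}|\eta|^2/2<11,\qquad|\operatorname{Im}\eta|<2\lambda^{-n}.
\]
In particular $\operatorname{Re}\omega^k=1-|\eta|^2/2\geqq0$, and so
\[
|\eta|^2/2=1-\operatorname{Re}\omega^k\leqq1-(\operatorname{Re}\omega^k)^2=(\operatorname{Im}\eta)^2<4\lambda^{-2n}.
\]
Thus $1<4\lambda^{m-n}$, which forces $m\geqq n$. This is the role of the clock $\eta$. Now the first coordinate of $D$ gives
\[
|q(v)-q(u)|<5\lambda^{-n}\leqq5^{-Ln}.
\]
Since $5^{Ln}(q(v)-q(u))$ has integer coordinates, we get $q(u)=q(v)$. By Lemma \ref{lem_free}, $u=v$.

Conversely, let $l_1,\dots,l_n$ be a solution, and put $m=n+1$. The powers of $\omega$ are dense in the unit circle, so we can choose $k$ with $5<\lambda^{n+m}|\eta|^2/2<7$. Then $|\eta|<\lambda^{-n}$, because $\lambda\geqq14$. Hence there is an integer $\ell$ with $|\ell|<\lambda^m$ and $|\lambda^{n+m}\operatorname{Im}\eta-\ell|<1$. For the corresponding path we have $|D|<\sqrt2$, and the twins overlap.
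\end{proof}

\end{document}
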